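# First-passage times and busy periods without tail assumptions, uniformly in the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known asymptotics for first-passage times of random walks with negative drift, and for GI/G/1 busy periods, are proved separately for several classes of regular tails. We prove one formula that needs no regularity of the right tail and holds uniformly as the drift vanishes. We also prove the local ratio limit theorem for first-passage times for every aperiodic walk that does not drift to $+\infty$, and determine exactly when its Yaglom limit exists. As applications, we prove a conjecture of Wachtel (2009) and find the exact transition from heavy traffic to heavy tails for the GI/G/1 busy period, which Kamphorst and Zwart left open for M/G/1.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$ be a random walk whose step $X$ has law $F$. We always assume $\mathbb P(X>0)>0$ and $\mathbb P(X<0)>0$. Put
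$$\tau_x=\min\{n\ge1:S_n<-x\},\qquad \tau=\tau_0,\qquad H=-S_\tau .$$

The main example is the GI/G/1 queue. Let $A,B\ge0$ be independent, with $\mathbb EA=\mathbb EB=\beta\in(0,\infty)$. At load $\rho$, the service times are $B_i$, the interarrival times are $A_i/\rho$, and $X_i=B_i-A_i/\rho$. The busy period is $\mathcal B=B_1+\dots+B_\tau$, and $H$ is the idle period.

### 1.1 Previous results

**Vanishing drift.** Write $\Lambda=\log\frac1{1-\rho}$. Consider the M/G/1 queue with $\mathbb P(B>y)=L(y)y^{-\alpha}$, where $L$ is slowly varying, $\alpha>2$ and $\alpha\ne3$. Kamphorst and Zwart [14] proved that
$$\mathbb P(\mathcal B>t)\sim \mathbb E\tau\;\mathbb P(B>(1-\rho)t)\tag{1.1}$$
as $\rho\uparrow1$, uniformly in $t\ge(1-\rho)^{-2}\Lambda^{k}$, for any $k>2$. They left the true threshold open.

Earlier, Wachtel [20] studied $\tau$ for steps $\xi-a$ with $a\downarrow0$, where $\xi$ is centred and attracted to a stable law. For variance $\sigma^2<\infty$ he settled the range $a^2n=O(1)$. For regularly varying tails he obtained each of the two terms below in its own range, and conjectured that
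$$\mathbb P(\tau>n)\sim\mathbb E\tau\Big[\frac2n\,\overline\Phi\Big(\frac{a\sqrt n}{\sigma}\Big)+\mathbb P(\xi>an)\Big]\quad\text{whenever }a^2n\to\infty .\tag{1.2}$$
Here $\overline\Phi$ is the standard normal tail.

**Fixed negative drift.** Particular tail classes are treated in [3, 4, 9, 13, 22], among many other papers. The most general result I know is due to Denisov and Shneer [7], extending Embrechts and Hawkes [11]. It gives $\mathbb P(\tau_x>n)\sim C(x)\mathbb P(S_n\ge0)/n$, assuming that the sequence $\mathbb P(S_n\ge0)/n$ is convolution equivalent and that a ratio condition holds. These assumptions are then checked class by class. For vanishing drift the equivalence needs modification, as the factor 2 in (1.2) shows.

**Ratio limits.** Convergence of $\mathbb P(\tau_x=n)/\mathbb P(\tau=n)$ is known for strongly aperiodic recurrent walks on $\mathbb Z$ (Kesten [15, Theorem 7]) and for asymptotically stable walks (Doney [10]). For negative drift it is known under Cramér-type or regular-variation conditions [4, 8, 9]. The recent results of Wu and Xu [21] for Lévy processes also assume local regular variation.

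### 1.2 New results

To express uniformity we use sequences of step laws. Call $(F_j)$ *admissible* if $F_j\Rightarrow F$, the law $F$ charges both half-lines, $\mathbb E_{F_j}X\le0$, $\mathbb E_{F_j}|X|\to\mathbb E_F|X|<\infty$, and one of the following holds:

* **(i)** $\mathbb E_FX=0$, and $(X^-)^2$ is uniformly integrable under the $F_j$.
* **(ii)** $\mathbb E_FX<0$, and $\mathbb E_Fe^{sX}=\infty$ for all $s>0$.

Constant sequences are allowed. If $F$ is not concentrated on any $d\mathbb Z$, every $h>0$ is called a *window*. If all $F_j$ live on $\mathbb Z$ and the support of $F$ generates $\mathbb Z$, the window is $h=1$.

**Theorem 1.** Let $(F_j)$ be admissible, and let $t=t_j\to\infty$ at any rate. Probabilities refer to $F_j$, and limits are taken as $j\to\infty$.

**(a)** For every window $h$,
$$\mathbb P(\tau>t)\sim\frac{\mathbb EH}{h}\sum_{k>t}\frac{\mathbb P(0\le S_k<h)}{k}.$$

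**(b)** If the $F_j$ come from the queue with loads $\rho_j\to\rho_\infty\in(0,1]$, then for every window $h$,
$$\mathbb P(\mathcal B>t)\sim\frac{\mathbb EH}{h}\sum_{k\ge1}\frac{\mathbb P(0\le S_k<h,\ B_1+\dots+B_k>t)}{k}.$$

**(c)** Suppose $\mathbb E_{F_j}X<0$ and $\sum_{k>t}\mathbb P(S_k\ge0)/k=O(1)$. Let $\ell=\max\{k\ge0:S_k\ge0\}$. Then, with no lattice condition,
$$\mathbb P(\tau>t)\sim\mathbb E\tau\;\mathbb E[\ell^{-1};\ell>t].$$

For downward skip-free walks there is the exact formula $\mathbb P(\tau=k)=\mathbb P(S_k=-1)/k$. Theorem 1 says that its summed form remains asymptotically true for general steps. For example, (b) holds uniformly in $\rho\in[\rho_0,1]$, $\rho_0>0$, for **every** non-lattice heavy-tailed $B$, provided $\mathbb EA^2<\infty$. The law of $B$ need not be subexponential or even long-tailed.

The next theorem concerns a fixed walk and has no moment assumptions. Call $F$ *aperiodic* if it is non-lattice (then put $\mathbb G=\mathbb R$), or integer-valued with span 1 (then put $\mathbb G=\mathbb Z$). Write $dy$ for Lebesgue or counting measure on $\mathbb G$.

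Let $\theta\ge0$ minimise $\mathbb Ee^{sX}$ over $s\ge0$, and let $\lambda\le1$ be the minimum. Let $Q$ be the law of the walk with step distribution $\lambda^{-1}e^{\theta y}F(dy)$. Under $Q$, let $U$ and $V$ be the renewal measures of the weak ascending and strict descending ladder heights. Write $V(x)=V([0,x])$ and $\widetilde U(r)=\int e^{-ry}U(dy)$.

**Theorem 2.** Let $F$ be aperiodic with $\mathbb P(\tau<\infty)=1$. For all $0\le x\in\mathbb G$ and $m\in\mathbb Z$,
$$\lim_{n\to\infty}\frac{\mathbb P(\tau_x=n+m)}{\mathbb P(\tau=n)}=\lambda^me^{\theta x}V(x).\tag{1.3}$$
If $\theta>0$, then
$$\mathbb P(\tau_x>n)\sim\widetilde U(\theta)\,e^{\theta x}V(x)\,\frac{\mathbb P(S_n\ge0)}n,\tag{1.4}$$
and the law of $x+S_n$ given $\tau_x>n$ converges. This Yaglom limit is proportional to $e^{-\theta y}U([0,y])\,dy$ on $y\ge0$. If $\theta=0$, then $S_n\to\infty$ in conditional probability.

Together, Theorems 1 and 2 express the asymptotics of $\mathbb P(\tau_x>n)$ through the laws of the unconstrained sums $S_k$, for every aperiodic walk with finite negative mean. For regularly varying tails the result can be made explicit.

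**Theorem 3.** Let $\overline G(y)=L(y)y^{-\alpha}$, with $L$ slowly varying and $\alpha>2$.

**(a)** Conjecture (1.2) holds under Wachtel's assumptions: $\mathbb E\xi=0$, $\mathbb P(\xi>y)=\overline G(y)$ and $\mathbb E[\xi^2;|\xi|>y]=o(1/\log y)$.

**(b)** In the GI/G/1 queue, let $\mathbb P(B>y)=\overline G(y)$ and $\mathbb E[A^2;A>y]=o(1/\log y)$. Put $\sigma^2=\operatorname{Var}A+\operatorname{Var}B$ and $\omega=\beta(1-\rho)^2t/(2\sigma^2)$. As $\rho\uparrow1$ and $\omega\to\infty$,
$$\mathbb P(\mathcal B>t)\sim\mathbb E\tau\Big[\frac{2\beta}t\,\overline\Phi(\sqrt{2\omega})+\mathbb P(B>(1-\rho)t)\Big].\tag{1.5}$$
In this regime, (1.1) holds if and only if
$$\omega-(\alpha-2)\Lambda-(\alpha-\tfrac32)\log\Lambda+\log L\Big(\frac{\Lambda}{1-\rho}\Big)\to+\infty.\tag{1.6}$$

For M/G/1, put $\mu=\mathbb EB^2/(2\beta)$. The threshold is then
$$t\sim4\mu(\alpha-2)(1-\rho)^{-2}\Lambda .$$
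Kamphorst and Zwart [14, §3.1] expected $k\mu(\alpha-1)(1-\rho)^{-2}\Lambda$ to suffice for any $k>1$. This is false for $k$ near 1 when $\alpha>7/3$.

**Method.** Conditioning on an event of probability $e^{-o(n)}$ does not change the frequencies of short patterns among $n$ steps. We combine this fact with an identity of Alili and Doney [1], and so avoid having to determine how a long excursion occurs. Pattern insertion as a route to ratio limits goes back to Chung and Erdős [6] and Kesten [16].

We use standard fluctuation theory (duality, Wald's identity and the Spitzer–Baxter identities) as in [2, Ch. VIII].

## 2. Three lemmas

We treat $\tau$ and $\mathcal B$ together by giving each step a duration $Y_i$. Either $Y_i=1$, or we are in the queue and $Y_i=B_i$. In the latter case a "step" means the pair $(A_i,B_i)$. Put $T_k=Y_1+\dots+Y_k$ and $T=T_\tau$.

Fix $0<\delta\le1\le b$. Call a step with $Y\le b$ an *up-step* if $X\in[\delta,b]$, and a *down-step* if $X\in[-b,-\delta]$. Choose $\delta,b$ and $q>0$ so that each kind has probability at least $q$. For an admissible sequence, one choice works for all large $j$. Note that up-steps have $Y\ge\delta$.

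A *pattern* $D$ of length $m$ is a measurable set of blocks of $m$ steps. Let $D_i$ be the event that steps $i+1,\dots,i+m$ form a block in $D$.

**Lemma 1.** Let $m\ge1$ and $\eta,p>0$. There are $C,c>0$, depending only on $m,\eta,p$, such that the following hold for all $k\ge1$ and all patterns $D$ of length $m$.

**(a)** For every random variable $0\le Z\le1$,
$$\Big|\frac1k\sum_{0\le i<k}\mathbb E[Z;D_i]-\mathbb P(D)\mathbb EZ\Big|\le\eta\,\mathbb EZ+Ce^{-ck}.$$

**(b)** If $Z$ is also a symmetric function of the first $k$ steps, then $|\mathbb E[Z;D_0]-\mathbb P(D)\mathbb EZ|\le\eta\,\mathbb EZ+Ce^{-ck}$.

**(c)** Let $\mathbb P(D)\ge p$, and let $E,E'$ be events. Suppose that for every $i<k$, inserting any block of $D$ after time $i$ maps $E$ into $E'$. Alternatively, suppose that for every $i<k$, deleting steps $i+1,\dots,i+m$ maps $E\cap D_i$ into $E'$. In either case,
$$\mathbb P(E)\le(1+\eta)\mathbb P(E')+Ce^{-ck}.$$

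*Proof.* Apply Hoeffding's inequality to each residue class of $i$ modulo $m$. It shows that $k^{-1}\sum_{i<k}1_{D_i}$ is within $\eta$ of $\mathbb P(D)$ outside an event of probability at most $Ce^{-ck}$. This proves (a).

In (b), the numbers $\mathbb E[Z;D_i]$ with $i\le k-m$ are all equal, so (a) applies.

In (c), insertion gives $\mathbb P(D)\mathbb P(E)\le\mathbb P(E'\cap D_i)$, and deletion gives $\mathbb P(E\cap D_i)\le\mathbb P(D)\mathbb P(E')$. Average over $i$ and use (a) with a smaller $\eta$. ∎

**Lemma 2.** We have $\mathbb P(\tau>k)\ge\mathbb P(S_k\ge0)/k$. Also, for $K>0$ there are $C$ and $m$, depending only on $K,\delta,b,q$, such that for all $k\ge1$ and $s<s'\le\infty$,
$$\tfrac1k\mathbb P(|S_k|\le K,\ s<T_k\le s')\le C\,\mathbb P(k<\tau\le k+m,\ H\le b,\ s<T\le s'+mb).$$

*Proof.* Rotate the $k$ steps cyclically so as to start at a minimum of $S_0,\dots,S_{k-1}$. The new path has the same $(S_k,T_k)$ and stays at or above $\min(0,S_k)$. Imposing this property therefore costs at most a factor $k$, which proves the first claim.

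For the second, put $m_1=\lceil K/\delta\rceil$ up-steps before such a path. Put $m_2$ down-steps after it, where $m_2\delta>K+m_1b$. The result lies in the event on the right, with $m=m_1+m_2$. Take $C=q^{-m}$. ∎

**Lemma 3.** Suppose $\tau<\infty$ almost surely.

**(a)** (Alili–Doney [1], here with durations.) For measurable $f\ge0$,
$$\mathbb E[f(S_k,T_k);\tau=k]=\tfrac1k\,\mathbb E[f(S_k,T_k);-H\le S_k<0].$$

**(b)** If $\mathbb EX<0$, then $\mathbb E\tau\,\mathbb P(\ell=k)=\mathbb P(0\le S'_k<H)$, where $S'$ is an independent copy of $S$.

*Proof.* (a) Let $e_k=e^{i\zeta S_k-sT_k}$ and $\chi(z)=\mathbb E[z^\tau e_\tau]$. The Spitzer–Baxter identity, applied to the step law tilted by $e^{-sY}$, reads
$$1-\chi(z)=\exp\Big(-\sum_{k\ge1}\frac{z^k}k\mathbb E[e_k;S_k<0]\Big).$$
Hence $z\chi'(z)=(1-\chi(z))\sum_kz^k\mathbb E[e_k;S_k<0]$. By the Markov property at $\tau$, the coefficient of $z^k$ on the right is
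$$\mathbb E[e_k;S_k<0]-\mathbb E[e_k;\tau<k,\ S_k<-H]=\mathbb E[e_k;-H\le S_k<0].$$
Now invert the transform.

(b) Splitting at the last maximum and using duality shows that $M=\sup_{n\ge0}S_n$ has law $(\mathbb E\tau)^{-1}\sum_{n\ge0}\mathbb P(\tau>n,S_n\in\cdot)$. For an independent step $X$ and $y\ge0$, it follows that $\mathbb P(y+X+M<0)=\mathbb P(H>y)/\mathbb E\tau$. Apply the Markov property at time $k$. ∎

## 3. Proof of Theorem 1

Put $u=\mathbb P(T>t)$. All estimates are for large $j$, with constants independent of $j$.

### Step 1. Five preliminary facts

**(F1)** *The variables $\tau$ and $T$ are tight, and $H$ is uniformly integrable.*

The event $\{\tau>m\}$ is closed in $\mathbb R^m$. Hence $\limsup_j\mathbb P(\tau>m)\le\mathbb P_F(\tau>m)$, which tends to 0 as $m\to\infty$. The law of $Y$ is fixed, so $T$ is tight too.

Let $U_j(dy)=\sum_{k\ge0}\mathbb P(\tau>k,S_k\in dy)$, so that $\mathbb P(H>x)=\int U_j(dy)\,\mathbb P(X<-x-y)$. By duality, $U_j$ is the weak ascending ladder renewal measure. A ladder height is at least $\delta$ with probability at least $q$, so $U_j$ is uniformly bounded on unit intervals. The same is true of the descending renewal measure $V_j$.

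In case (i) we obtain $\int_K^\infty\mathbb P(H>x)\,dx\le C\,\mathbb E[(1+X^-)^2;X^->K]$, which suffices.

In case (ii) we have $\mathbb P(H>x)\le\mathbb E\tau\,\mathbb P(X^->x)$, and $X^-$ is uniformly integrable. For a large fixed $K$, the steps $\max(X,-K)$ have negative means bounded away from zero. Wald's identity for these steps gives $\mathbb E\tau=O(1)$, which suffices.

**(F2)** *We have $u=e^{-o(t)}$.*

In both cases $\mathbb E_Fe^{sX}\ge1$ for all real $s$, so the Cramér rate function of $F$ vanishes at 0. It is finite near 0, hence continuous there. Cramér's theorem gives $\mathbb P_F(S_m>0)^{1/m}\to1$. By Lemma 2,
$$\mathbb P(\tau>n)\ge n^{-1}q^m\,\mathbb P(S_m>0)^{\lfloor n/m\rfloor}.$$
Since $\liminf_j\mathbb P(S_m>0)\ge\mathbb P_F(S_m>0)$, this proves (F2) when $Y=1$.

For the queue, take $n=\lceil2t/\beta\rceil$ and use $u\ge\mathbb P(\tau>n)-\mathbb P(T_n\le t)$. The last term is exponentially small because $B\ge0$.

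**(F3)** *There is $c_0>0$ such that $\mathbb P(T>t,\ \tau\le2c_0t)=o(u)$.*

If $Y=1$, take $c_0=1/2$. For the queue, take $c_0<\rho_\infty/(2\beta)$. Since $S_\tau<0$, the event in question implies $E=\{\sum_{i\le2c_0t}A_i>\rho t\}$, and $\mathbb P(E)\to0$. Given the $B_i$, the event $E$ is increasing in the $A_i$ and $\{T>t\}$ is decreasing. Harris's inequality gives $\mathbb P(E,\,T>t)\le\mathbb P(E)\,u$.

**(F4)** *We have $\mathbb P(T>t+s)\sim u$ for every fixed real $s$.*

Inserting an up-step after any time $i<c_0t$ maps $\{T>t,\ \tau>2c_0t\}$ into $\{T>t+\delta\}$. Lemma 1(c), (F2) and (F3) give $\mathbb P(T>t+\delta)\sim u$. This holds for every sequence $t_j\to\infty$, so it can be iterated in both directions.

**(F5)** *We have $\lim_{K\to\infty}\limsup_j\mathbb P(H>K\mid T>t)=0$.*

For a walk started at $y\ge0$, the overshoot below zero exceeds $K$ with probability
$$\int_{[0,y]}V_j(dz)\,\mathbb P(H>y-z+K)\le C\sum_{i\ge0}\mathbb P(H>K+i).$$
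By (F1), this is small for large $K$, uniformly in $y$ and $j$. If $Y=1$, the Markov property at time $\lfloor t\rfloor$ finishes the proof.

For the queue, let $N=\min\{k:T_k>t\}$. The event $\{T>t\}=\{\tau\ge N\}$ is independent of $A_N$ and of the steps after $N$. On this event, either $\tau=N$ and $H\le A_N/\rho$, or $H$ is the overshoot of a fresh walk started at $S_N\ge0$. This proves (F5).

### Step 2. Decoupling

For an event $D$, define measures on $\mathbb R$ by
$$\nu(g;D)=\sum_{k\ge1}\frac1k\,\mathbb E[g(S_k);T_k>t,\ D],\qquad\nu(g)=\nu(g;\Omega).$$
Fix $K$ and $m$. Summing Lemma 2 over $k$ and using (F3) and (F4) gives
$$\nu([-K,K])=O(u),\tag{3.1}$$
$$\sum_{k\le c_0t}\frac{\mathbb P(|S_k|\le K,\ T_k>t)}k+\sum_{k\ge1}\frac{\mathbb P(|S_k|\le K,\ |T_k-t|\le m)}k=o(u).\tag{3.2}$$

Two consequences hold uniformly over functions $0\le g\le1_{[-K,K]}$. First, if $D$ is determined by the first $m$ steps, then
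$$\nu(g;D)=\mathbb P(D)\nu(g)+o(u).\tag{3.3}$$
Indeed, the terms $k\le c_0t$ are negligible by (3.2). Lemma 1(b) applies to the other terms, and its exponential errors sum to $o(u)$ by (F2).

Second, uniformly in $1\le i\le m$ and $0\le s\le m$,
$$\sum_{k\ge0}\frac1{k+i}\,\mathbb E[g(S_k);T_k>t-s]=\nu(g)+o(u).\tag{3.4}$$
Here (3.2) lets us replace $t-s$ by $t$ and discard the terms $k\le c_0t$. For the remaining terms, $k+i\sim k$.

### Step 3. The main identity

By Lemma 3(a),
$$u=\sum_{k\ge1}\frac1k\,\mathbb P(T_k>t,\ -H\le S_k<0).$$
Let $\Sigma_m$ be the contribution of the event $D^{(m)}=\{\max(\tau,T,H)\le m\}$ to this sum, and let $\Sigma_m'=u-\Sigma_m$.

The condition $-H\le S_k<0$ says that $k\ge\tau$ and $0\le S_k-S_\tau<H$. The Markov property at $\tau$ and (3.4) therefore give
$$\Sigma_m=\mathbb E\big[\nu([0,H));D^{(m)}\big]+o(u).\tag{3.5}$$

In $\Sigma_m'$, the part with $S_k<-K$ is at most $\mathbb P(T>t,H>K)$, again by Lemma 3(a). Applying (3.3) and (3.1) to the rest gives
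$$\Sigma'_m\le\mathbb P(T>t,H>K)+C_K\big(1-\mathbb P(D^{(m)})\big)u+o(u).$$
Let $j\to\infty$, then $m\to\infty$, then $K\to\infty$. By (F1) and (F5),
$$\lim_{m\to\infty}\limsup_{j}\Sigma_m'/u=0.\tag{3.6}$$

### Step 4. Parts (a) and (b)

By (3.1), it suffices to consider a subsequence along which $\nu/u$ converges vaguely to some measure $\nu_\infty$.

Let $g$ be continuous with compact support and $0\le g\le1$. Put $g_x=g(x+\cdot)$. For $x\in\operatorname{supp}F$ and $\varepsilon>0$, let $D=\{|X_1-x|<\varepsilon,\ Y_1\le m\}$, with $m$ so large that $\liminf_j\mathbb P(D)>0$. We evaluate $\nu(g;D)$ in two ways: by (3.3), and by conditioning on the first step and using (3.4). This gives
$$\mathbb E[\nu(g_{X_1});D]=\mathbb P(D)\nu(g)+o(u).$$
By (3.1), the functions $x\mapsto\nu(g_x)/u$ are locally equicontinuous. Letting $j\to\infty$ and then $\varepsilon\downarrow0$ gives $\nu_\infty(g_x)=\nu_\infty(g)$.

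Thus $\nu_\infty$ is invariant under the closed group generated by $\operatorname{supp}F$. It is therefore a constant $\gamma\ge0$ times Lebesgue measure, or times counting measure in the integer case. In particular, $\nu([0,y))/u\to\gamma y$ locally uniformly for $y>0$ in that group.

By (3.5), $\Sigma_m/u=\gamma\,\mathbb E[H;D^{(m)}]+o(1)$. Then (3.6) and (F1) give $\gamma\,\mathbb EH\to1$. Since $\nu([0,h))/u\to\gamma h$, we conclude that $u\sim\mathbb EH\,\nu([0,h))/h$. This is (a) when $Y=1$ and (b) when $Y=B$.

### Step 5. Part (c)

Take $Y=1$. By Lemma 3(b), $\mathbb E\tau\,\mathbb E[\ell^{-1};\ell>t]=\mathbb E\,\nu([0,H))$. In view of (3.5) and (3.6), it remains to bound this expectation outside $D^{(m)}$.

The part with $\tau\le t$ is at most $2\Sigma'_m$, because $1/k\le2/(k+\tau)$ for $k>t\ge\tau$. The part with $\tau>t$ is at most
$$\nu([0,K])\,u+\nu([0,\infty))\,\mathbb P(\tau>t,H>K).$$
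Here $\nu([0,K])=O(u)\to0$, and $\nu([0,\infty))=O(1)$ by hypothesis. Now (F5) and (3.6) finish the proof. ∎

## 4. Proof of Theorem 2

We first check that
$$\mathbb E_Qe^{sX}\ge1\ \text{ for all }s\in\mathbb R,\qquad Q(\tau<\infty)=1.\tag{4.1}$$
If $\theta=0$, then $Q=\mathbb P$, and $\mathbb Ee^{sX}<1$ for some $s<0$ would force $S_n\to+\infty$, which is excluded. If $\theta>0$, then $\theta$ is a global minimiser by convexity. Moreover $\mathbb E_QX^-<\infty$, and the left derivative at $\theta$ shows that $\mathbb E_QX\le0$. So (4.1) holds in both cases.

We apply Section 2 to $Q$ with $Y=1$. Let $\pi_n$ be the $Q$-law of $S_n$, and put $w_n=\pi_n([0,1))/n$.

**Lemma 4.**

**(a)** We have $w_n=e^{-o(n)}$ and $w_{n+1}\sim w_n$, and $\pi_n/(nw_n)\to dy$ vaguely. For each $\eta>0$, we have $\pi_n([-y,y])\le C_\eta e^{\eta y}nw_n$ for all $y\ge0$ and all large $n$.

**(b)** We have $\sum w_n<\infty$ and
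$$\lim_{N\to\infty}\limsup_{n\to\infty}\frac1{w_n}\sum_{N<k\le n/2}w_kw_{n-k}=0 .$$

Part (a) is essentially Stone's ratio limit theorem [18], and we include a short proof. Part (b) says that $(w_n)$ is always a subexponential sequence. For skip-free walks an analogue is known from the theory of simply generated trees [19].

*Proof.* (a) Put $r_n=\pi_n([-2b,2b])$. Delete an up-step and then insert a down-step. Lemma 1(c) gives, uniformly in $y\ge0$,
$$\pi_n([0,y+2\delta])\le(1+\eta)\pi_n([-2b,y])+Ce^{-cn}\le(1+\eta)\big(\pi_n([0,y])+r_n\big)+Ce^{-cn}.$$
Iterate this, and argue symmetrically on the negative half-line. For each $\eta>0$ we obtain $C,c>0$ with
$$\pi_n([-y,y])\le Ce^{\eta y}(r_n+e^{-cn}),\qquad y\ge0.\tag{4.2}$$
By (4.1) and Cramér's theorem, $\pi_n([-\varepsilon n,\varepsilon n])=e^{-o(n)}$ for every $\varepsilon>0$. Hence (4.2) implies $r_n=e^{-o(n)}$.

Take $g$ as in Step 4 above, and let $D=\{|X_1-x|<\varepsilon\}$ with $x\in\operatorname{supp}F$. Lemma 1(b) gives
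$$\mathbb E_Q[\pi_n(g_{X_1});D]=(Q(D)+o(1))\,\pi_{n+1}(g)+o(r_n).$$
So both $\pi_n/r_n$ and $\pi_{n+1}/r_n$ are locally bounded, and any joint vague limit $(\pi,\pi')$ satisfies $\pi(g_x)=\pi'(g)$.

Thus $\pi$ is invariant under differences of support points. By aperiodicity it is a multiple of $dy$, and then $\pi'=\pi$. The multiple is fixed by $\pi([-2b,2b])=1$. Together with (4.2), this proves (a).

(b) Let $f_k=Q(\tau=k,H\le b)$. Lemma 2 gives $w_k\le C(f_{k+1}+\dots+f_{k+m})$, so $\sum w_k<\infty$. By (a) and Lemma 1(b), with constants independent of $N$,
$$\sum_{N<k\le n/2}w_kw_{n-k}\le C\sum_{N<k\le2n/3}f_kw_{n-k}\le\frac Cn\,Q(\tau>N,\ -b\le S_n<1)\le C\big(Q(\tau>N)+o(1)\big)w_n .$$
Now use (4.1). ∎

### 4.1 Bounded endpoints, and the case $\theta>0$

We use two standard properties of sequences $(w_n)$ that satisfy $w_{n+1}\sim w_n$ and Lemma 4(b); see [5, 11]. Let $c_n,c_n'\ge0$, and suppose $c_n/w_n\to c$ and $c'_n/w_n\to c'$, both finite.

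* The convolution satisfies $w_n^{-1}\sum_kc_kc'_{n-k}\to c\sum c'_k+c'\sum c_k$.
* If $c>0$, the $n$th coefficient of $\exp(\sum_{k\ge1}c_kz^k)$ is asymptotic to $c\,w_n\exp(\sum_{k\ge1} c_k)$.

Define
$$U_n(dy)=Q(\tau>n,\ S_n\in dy),\qquad V_n(dy)=Q(S_n<S_i\text{ for all }i<n,\ -S_n\in dy).$$
Then $U=\sum_{n\ge0}U_n$ and $V=\sum_{n\ge0}V_n$. With tildes denoting Laplace transforms, the Spitzer–Baxter identities are
$$\sum_n z^n\widetilde U_n(r)=\exp\sum_{n\ge1}\frac{z^n}n\mathbb E_Q[e^{-rS_n};S_n\ge0],\qquad \sum_n z^n\widetilde V_n(r)=\exp\sum_{n\ge1}\frac{z^n}n\mathbb E_Q[e^{rS_n};S_n<0].$$

For $r>0$, put $\kappa(r)=\int_{[0,\infty)}e^{-ry}dy$. By Lemma 4(a), the coefficients in the two exponents are asymptotic to $\kappa(r)w_n$ and $w_n\int_{(0,\infty)}e^{-ry}dy$. The second property above and the continuity theorem for Laplace transforms give
$$\widetilde U_n(r)/w_n\to\kappa(r)\widetilde U(r),\qquad V_n(dy)/w_n\to V([0,y))\,dy\quad\text{vaguely}.$$

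Splitting a path at its first minimum gives
$$\mathbb E_Q[e^{-rS_n};\tau_x>n]=\sum_{k=0}^n\widetilde U_{n-k}(r)\int_{[0,x]}e^{rz}V_k(dz).$$
By the convolution property, this expression divided by $w_n$ tends to
$$\widetilde U(r)\int_{[0,x]}V(dz)\Big(\kappa(r)e^{rz}+\int_{(z,x]}e^{ry}dy\Big)=\widetilde U(r)V(x)\kappa(r)e^{rx}.$$
Therefore
$$\mathbb E_Q[e^{-r(x+S_n)};\tau_x>n]\sim V(x)\,\kappa(r)\widetilde U(r)\,w_n,\qquad r>0.\tag{4.3}$$
Note that $\kappa\widetilde U$ is the Laplace transform of $U([0,y])\,dy$.

Now suppose $\theta>0$, so that $\lambda<1$. For $s\ge0$,
$$\mathbb E[e^{-s(x+S_n)};\tau_x>n]=\lambda^ne^{\theta x}\,\mathbb E_Q[e^{-(\theta+s)(x+S_n)};\tau_x>n].$$
Also $\mathbb P(S_n\ge0)\sim\lambda^n\kappa(\theta)nw_n$ by Lemma 4(a). So (4.3) yields (1.4) and the Yaglom limit. Since $w_{n-1}\sim w_n$, it also yields $\mathbb P(\tau_x=n)\sim(\lambda^{-1}-1)\mathbb P(\tau_x>n)$, and (1.3) follows.

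### 4.2 The case $\theta=0$

Now $Q=\mathbb P$. The last step before passage may start from a very high level, so (4.3) is not enough. Put
$$W_n(x,y)=\mathbb P(\tau_x>n,\ x+S_n<y),\qquad W_n(y)=W_n(0,y).$$
By (4.3), uniformly for bounded $y$,
$$W_n(x,y)/w_n\to V(x)\int_{[0,y)}U([0,z])\,dz.\tag{4.4}$$
The limit is unbounded in $y$, so $S_n\to\infty$ in probability given $\tau_x>n$.

We claim that for every sequence $y=y_n\to\infty$ and every fixed $i\in\mathbb Z$,
$$W_{n+i}(x,y)\sim V(x)W_n(y).\tag{4.5}$$
Together with (4.4), this gives
$$\sup_{y>0}\frac{|W_{n+i}(x,y)-V(x)W_n(y)|}{W_n(y)+w_n}\to0.$$
We have $\mathbb P(\tau_x=n+1)=\mathbb E\,W_n(x,-X)$ and $\mathbb P(\tau=n+1)\ge qW_n(\delta)\ge cw_n$. So (1.3) follows from the claim by integration.

To prove (4.5), write $W=W_n(y)$. By (4.4), $w_n=o(W)$. Hence exponentially small errors are $o(W)$, and so is $W_{n+i}(K)$ for fixed $i$ and $K$. Each statement below holds for every sequence $y_n\to\infty$, so it may be reused after fixed shifts of $n$ and $y$.

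**Changing the length.** Fix $i\ge1$. By choosing up-steps and down-steps successively, we find two patterns of length $i$, each of probability at least $q^i$. In the first, all partial sums lie in $[0,2b]$. In the second, they lie in $[-2b,0]$.

Inserting the first pattern, or deleting the second, keeps a path nonnegative and raises its endpoint by at most $2b$. By Lemma 1(c),
$$W_n(y)\le(1+o(1))\,W_{n\pm i}(y+2b).\tag{4.6}$$

**Changing the level.** Fix $d,\varepsilon>0$, and consider the reversed walk with steps $X_n,X_{n-1},\dots$. Let $I_i$ be the event that it first falls below $-(d+2b)$ at time $i$, and stays in $[-K,K]$ up to and including that time. These events are disjoint. The reversed walk has liminf $-\infty$, so we can fix $K$ and $N$ with $\sum_{i\le N}\mathbb P(I_i)\ge1-\varepsilon$.

Suppose $I_i$ holds, $\tau>n-i$, and $2K\le S_{n-i}<y+d+2b$. Then $\tau>n$ and $S_n<y$. By independence and (4.6),
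$$W_n(y)\ge\sum_{i\le N}\mathbb P(I_i)\big[W_{n-i}(y+d+2b)-W_{n-i}(2K)\big]\ge(1-\varepsilon-o(1))\,W_n(y+d).$$
Thus $W_n(y+d)\sim W$. Using (4.6) in both directions, we get
$$W_{n+i}(y+d)\sim W\qquad\text{for all fixed }i\in\mathbb Z,\ d\in\mathbb R.\tag{4.7}$$

**Paths with their minimum in the first half.** Put $v_k=V_k([0,x])$ and
$$\Gamma_n(y)=\sum_{k\le n/2}v_kW_{n-k}(y).$$
We show that $\Gamma_n(y)\sim V(x)W$. By (4.7), the terms $k\le N$ sum to $(1+o(1))W\sum_{k\le N}v_k$, and $\sum_kv_k=V(x)$. It remains to bound the terms $k>N$.

Fix integers $m,m'$ with $m\delta>x$ and $m'\delta\ge x+mb$. For $N<k\le n/2$, form a block consisting of $m'$ up-steps, then a path counted by $v_k$, then $m$ down-steps. Its partial sums are nonnegative, and its total is at most $m'b$.

For $i<n/2$, let $E_{i,k}$ be the set of paths obtained by inserting such a block after time $i$ into a path counted by $W_{n-k}(y)$. Then
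$$\mathbb P(E_{i,k})\ge q^{m+m'}v_kW_{n-k}(y).$$
Moreover $E_{i,k}\subset E'\cap D_i$. Here $E'$ is the event counted by $W_{n+m+m'}(y+m'b)$, and $D_i$ is the event that the walk restarted at time $i+m'$ stays at or above $-x$ for $N$ steps.

On $E_{i,k}$, that restarted walk first falls below $-x$ at a time in $(k,k+m]$. So for a given $i$, a path lies in at most $m$ of the sets $E_{i,k}$. Therefore
$$q^{m+m'}\sum_{N<k\le n/2}v_kW_{n-k}(y)\le m\,\mathbb P(E'\cap D_i).$$
Average over $i$. By Lemma 1(a) and (4.7), the right side averages to $m(\mathbb P(\tau_x>N)+o(1))W$. Letting $N\to\infty$ proves that $\Gamma_n(y)\sim V(x)W$.

**Conclusion.** Splitting at the first minimum gives $W_n(x,y)\ge\Gamma_n(y-x)$.

Conversely, insert $m$ up-steps after a time $i<n/2$ into a path counted by $W_n(x,y)$. Since $m\delta>x$, the new path attains its minimum by time $i$. Lemma 1(c) gives
$$W_n(x,y)\le(1+o(1))\,\Gamma_{n+m}(y+mb).$$
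By (4.7), both bounds are asymptotic to $V(x)W$, also after a fixed shift of $n$. This proves (4.5) and Theorem 2. ∎

## 5. Proof of Theorem 3

In both models, $\mathbb EX=-a\uparrow0$ and $\sigma_a^2:=\operatorname{Var}X\to\sigma^2$. For the queue, $a=\beta(1-\rho)/\rho$. Uniformly in small $a$,
$$\mathbb P(X>y)\sim\overline G(y),\qquad\mathbb E[X^2;|X|>y]=o(1/\log y),\qquad\mathbb E(X^+)^{2+\gamma}\le C,$$
where we fix $0<\gamma<\min(1,\alpha-2)$. Every sequence $a_j\to0$ is admissible. We will apply Theorem 1(c), so we need the tail of $\ell$.

**Lemma 5.** Fix an integer $R\ge2$ and put $c_R=1+\int_1^Rs^{-\alpha}ds$. If $a\to0$ and $z=a\sqrt k/\sigma_a\to\infty$, then
$$p(k):=\mathbb P\Big(\max_{k\le i\le Rk}S_i\ge0\Big)\sim2\overline\Phi(z)+c_R\,k\overline G(ak).$$

*Proof.* Put $x=ak$ and $\vartheta=a/\sigma_a^2$, so that $\vartheta x=z^2$. Let $J=4\alpha+4$ and $\varepsilon=\gamma/(4J)$. Call a step *big* if it exceeds $\varepsilon x$. Since $k/x^2\to0$, we have $k\overline G(x)\to0$.

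*Paths with a big step.* Two or more big steps occur among the first $Rk$ with probability $O((k\overline G(x))^2)=o(k\overline G(x))$. By Kolmogorov's inequality, with probability $1-o(1)$ the partial sums of the steps other than $X_i$ stay within $o(x)$ of their means up to time $Rk$. So, uniformly in $i\le Rk$,
$$\mathbb P\Big(X_i\text{ is big},\ \max_{k\le l\le Rk}S_l\ge0\Big)=\overline G(a\max(i,k))+o(\overline G(x)).$$
Summing over $i$ gives the contribution $(c_R+o(1))k\overline G(x)$.

*Paths without a big step.* Call their contribution $p_0$, and let $\phi(s)=\mathbb E[e^{sX};X\le\varepsilon x]$. For $1/x\le s\le2J(\log x)/x$,
$$\mathbb E\big[X^2\min(1,s|X|)\,e^{sX^+};X\le\varepsilon x\big]=o(1/\log x).\tag{5.1}$$
Indeed, the positive values of $X$ contribute $O(s^\gamma x^{\gamma/2})$. For the negative values, split at $|X|=\sqrt x$.

We also have $sX\ge\varepsilon$ on big steps, and $\mathbb E[X^2;X>\varepsilon x]=o(1/\log x)$. Taylor's formula therefore gives, for $i=0,1,2$,
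$$\phi^{(i)}(s)=\frac{d^i}{ds^i}\Big(1-as+\tfrac12s^2\mathbb EX^2\Big)+o\Big(\frac{s^{2-i}}{\log x}\Big).\tag{5.2}$$
Whenever $\phi(s)\le1$, the process $e^{sS_n}1\{\text{no big step up to time }n\}$ is a supermartingale. Passing to subsequences, we consider two cases.

*Case 1: $z^2\ge J\log x$.* Take $s=J(\log x)/x\le\vartheta$. Then $\phi(s)\le1-as/4$, and the maximal inequality gives $p_0\le\phi(s)^k\le x^{-\alpha-1}$. Both $p_0$ and $\overline\Phi(z)$ are then $o(\overline G(x))$, and the lemma holds.

*Case 2: $z^2<J\log x$.* Now (5.2) gives $\phi(\vartheta)^k\sim e^{-z^2/2}$ and $\phi(3\vartheta/2)\le1$. Let $\mathbb P^*$ have step law $\phi(\vartheta)^{-1}e^{\vartheta y}1\{y\le\varepsilon x\}\,\mathbb P(X\in dy)$. By (5.2), under $\mathbb P^*$ the variable $\vartheta S_k$ has mean $o(1)$ and standard deviation asymptotic to $z$.

For standardised i.i.d. summands $Z$, the Kolmogorov distance in the central limit theorem is at most $C\,\mathbb E[Z^2\min(1,|Z|/\sqrt k)]$; see [12]. Since $1/\sqrt k\le\vartheta$, estimate (5.1) makes this $o(1/\log x)=o(1/z)$. Hence the measures $z\sqrt{2\pi}\,\mathbb P^*(-\vartheta S_k\in dv)$ converge vaguely to Lebesgue measure and are uniformly bounded on unit intervals.

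By the Markov property,
$$p_0=\phi(\vartheta)^k\,\mathbb E^*\big[e^{-\vartheta S_k}\psi(-\vartheta S_k)\big].$$
Here $\psi(v)$ is the probability that the first $(R-1)k$ steps contain no big step and $\vartheta\max_{0\le i\le(R-1)k}S_i\ge v$. The supermartingale bound gives $\psi(v)\le\min(1,e^{-3v/2})$.

Since $X^2$ is uniformly integrable, Kingman's heavy-traffic theorem [2, Theorem X.7.1] says that $\vartheta\sup_iS_i$ converges to the exponential law of rate 2. Big steps have vanishing probability on our time interval, and $\mathbb P(\sup_{i\ge k}S_i\ge0)=O(z^{-2})$ by the Hájek–Rényi inequality. So $\psi(v)\to\min(1,e^{-2v})$, and the convergence is uniform by monotonicity. Consequently
$$p_0\sim\frac{e^{-z^2/2}}{z\sqrt{2\pi}}\int_{\mathbb R}e^v\min(1,e^{-2v})\,dv\sim2\overline\Phi(z).\qquad∎$$

### Part (a)

Lemma 5 holds along every sequence, so it holds uniformly in $k\ge n$ when $a^2n\to\infty$. We have
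$$p(k)\le\mathbb P(\ell\ge k)\le\sum_{r\ge0}p(R^rk).$$
By Potter's bounds, the terms $r\ge1$ sum to at most $o(\overline\Phi(z))+CR^{-1}k\overline G(ak)$. Letting $R\to\infty$, we obtain, uniformly in $k\ge n$,
$$\mathbb P(\ell\ge k)\sim2\overline\Phi(a\sqrt k/\sigma_a)+\frac\alpha{\alpha-1}\,k\overline G(ak).$$

Summation by parts gives
$$\mathbb E[\ell^{-1};\ell>n]=\frac{\mathbb P(\ell>n)}{n+1}-\sum_{k\ge n+2}\frac{\mathbb P(\ell\ge k)}{k(k-1)}.$$
The Gaussian part of the sum is $o(n^{-1}\overline\Phi(a\sqrt n/\sigma_a))$. By Karamata's theorem, the other part is asymptotic to $\overline G(an)/(\alpha-1)$.

Chebyshev's inequality gives $\sum_{k>n}\mathbb P(S_k\ge0)/k\le\sigma_a^2/(a^2n)$, so Theorem 1(c) applies. In both models we conclude that
$$\mathbb P(\tau>n)\sim\mathbb E\tau\Big[\frac2n\overline\Phi\Big(\frac{a\sqrt n}{\sigma_a}\Big)+\overline G(an)\Big].\tag{5.3}$$
This proves (a).

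### Part (b)

Let $\eta=a^{1/4}$ and $n_\pm=\lfloor(1\pm\eta)t/\beta\rfloor$. Since $\sigma_a=\sigma+O(a)$,
$$a\sqrt{n_\pm}/\sigma_a=\sqrt{2\omega}\,(1+O(\eta)),\qquad an_\pm\sim(1-\rho)t.$$
If $\omega\le a^{-1/8}$, the Gaussian terms in (5.3) and (1.5) are therefore equivalent. If $\omega>a^{-1/8}$, then $(1-\rho)t=O(\omega^9)$, and both Gaussian terms are negligible compared with $\overline G((1-\rho)t)$. In either case, $\mathbb P(\tau>n_\pm)$ is asymptotic to the right side of (1.5).

It remains to compare $\mathcal B$ with $\tau$. Note that $a\ge t^{-1/2}$ eventually. Since $B\ge0$ has finite variance,
$$\mathbb P(\tau>n_+,\ \mathcal B\le t)\le\mathbb P\Big(\sum_{i\le n_+}B_i\le t\Big)\le e^{-c\eta^2t}\le e^{-ct^{3/4}},$$
which is negligible.

In the other direction, $\mathcal B<\sum_{i\le\tau}A_i/\rho$. By independence of the two sequences,
$$\mathbb P(\tau\le n_-,\ \mathcal B>t)\le\mathbb P\Big(\sum_{i\le n_-}B_i>t\Big)\,\mathbb P\Big(\sum_{i\le n_-}A_i>\rho t\Big).$$
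The Fuk–Nagaev inequality [17] states that $\mathbb P(\sum_{i\le n}B_i>n\beta+y)\le n\mathbb P(B>y/r)+C_r(n/y^2)^r$ for every $r\ge1$. As $\eta t\ge t^{7/8}$, the first factor is $O(t\overline G(\eta t))$. The second is $O(1/(\eta^2t))$ by Chebyshev's inequality.

The product is thus $O(a^{-1/2}\overline G((1-\rho)t))$. This is negligible because $\mathbb E\tau=\mathbb EH/a\ge q\delta/a$. So (1.5) holds.

Finally, the ratio of the first term in (1.5) to the second is of exact order
$$\frac{(1-\rho)^{2-\alpha}\,\omega^{\alpha-3/2}e^{-\omega}}{L(\omega/(1-\rho))},$$
and (1.1) holds exactly when this tends to zero. If $\omega/\Lambda$ stays in a compact subset of $(0,\infty)$, minus the logarithm of this ratio equals the expression in (1.6) up to $O(1)$. If $\omega/\Lambda\to0$, both quantities tend to $-\infty$. If $\omega/\Lambda\to\infty$, both tend to $+\infty$. Passing to subsequences proves the criterion. ∎

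## References

1. L. Alili, R. A. Doney, Wiener–Hopf factorization revisited and some applications, *Stochastics Stochastics Rep.* 66 (1999).
2. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
3. A. Baltrūnas, D. J. Daley, C. Klüppelberg, Tail behaviour of the busy period of a GI/GI/1 queue with subexponential service times, *Stochastic Process. Appl.* 111 (2004).
4. J. Bertoin, R. A. Doney, Some asymptotic results for transient random walks, *Adv. Appl. Probab.* 28 (1996).
5. J. Chover, P. Ney, S. Wainger, Functions of probability measures, *J. Analyse Math.* 26 (1973).
6. K. L. Chung, P. Erdős, Probability limit theorems assuming only the first moment I, *Mem. Amer. Math. Soc.* 6 (1951).
7. D. Denisov, V. Shneer, Asymptotics for the first passage times of Lévy processes and random walks, *J. Appl. Probab.* 50 (2013); arXiv:0712.0728.
8. D. Denisov, V. Vatutin, V. Wachtel, Local probabilities for random walks with negative drift conditioned to stay nonnegative, *Electron. J. Probab.* 19 (2014).
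9. R. A. Doney, On the asymptotic behaviour of first passage times for transient random walk, *Probab. Theory Related Fields* 81 (1989).
10. R. A. Doney, Local behaviour of first passage probabilities, *Probab. Theory Related Fields* 152 (2012).
11. P. Embrechts, J. Hawkes, A limit theorem for the tails of discrete infinitely divisible laws with applications to fluctuation theory, *J. Austral. Math. Soc. A* 32 (1982).
12. W. Feller, On the Berry–Esseen theorem, *Z. Wahrsch. Verw. Gebiete* 10 (1968).
13. D. L. Iglehart, Random walks with negative drift conditioned to stay positive, *J. Appl. Probab.* 11 (1974).
14. B. Kamphorst, B. Zwart, Uniform asymptotics for compound Poisson processes with regularly varying jumps and vanishing drift, arXiv:1510.06955.
15. H. Kesten, Ratio theorems for random walks II, *J. Analyse Math.* 11 (1963).
16. H. Kesten, On the number of self-avoiding walks, *J. Math. Phys.* 4 (1963).
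17. S. V. Nagaev, Large deviations of sums of independent random variables, *Ann. Probab.* 7 (1979).
18. C. Stone, Ratio limit theorems for random walks on groups, *Trans. Amer. Math. Soc.* 125 (1966).
19. B. Stufler, Gibbs partitions: the convergent case, *Random Structures Algorithms* 53 (2018).
20. V. Wachtel, Transition phenomena for ladder epochs of random walks with small negative drift, *Adv. Appl. Probab.* 41 (2009); arXiv:0905.1186.
21. H. Wu, W. Xu, Local limit theorems for heavy-tailed Lévy processes with negative drift, arXiv:2611.03385.
22. A. P. Zwart, Tail asymptotics for the busy period in the GI/G/1 queue, *Math. Oper. Res.* 26 (2001).
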